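\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\m{\mathcal M}
\def\p{\mathcal P}
\def\uu{\mathfrak U}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sturmian families and finiteness counterexamples]
{The matrix pairs generating Sturmian families and finiteness counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenkinson \& Pollicott found an open set of pairs $(A_0,A_1)$ of real $2\times2$ matrices for which the maximizing measures of $(A_0,tA_1)$, $t>0$, are precisely the Sturmian measures. Uncountably many members of each such family violate the Lagarias-Wang finiteness conjecture.

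We determine all real or complex $2\times2$ pairs which generate a full Sturmian family. Up to scaling and similarity they form two regions, each given by a trace inequality, and the second region is new. We also determine which real pairs generate finiteness counterexamples: exactly when one of the matrices has real eigenvalues, and up to a null set otherwise. Finally, we show that in every dimension $d\ge2$ there is a non-empty open set of pairs generating full Sturmian families.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Problem and setting}

Let $\A=(A_0,A_1)$ be a pair of $d\times d$ matrices. For a word $w=w_1\cdots w_n$ in the alphabet $\{0,1\}$, write $A(w)=A_{w_1}\cdots A_{w_n}$, let $|w|=n$, and let $|w|_1$ be the number of ones in $w$. The \emph{joint spectral radius} of $\A$ is
\begin{equation}\label{jsr}
r(\A)=\lim_{n\to\infty}\max_{|w|=n}\|A(w)\|^{1/n}=\sup_{|w|\ge1} r(A(w))^{1/|w|}\,,
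\end{equation}
where $r(A)$ is the spectral radius of $A$, and the second equality is due to Berger \& Wang \cite{bw}. The pair has the \emph{finiteness property} if the supremum is attained, and is a \emph{finiteness counterexample} otherwise.

Lagarias \& Wang \cite{lw} conjectured that there are no counterexamples. The first were found by Bousch \& Mairesse \cite{bm}, and others followed in \cite{btv,hmst,koz,ms}. In each case they occur in a family
$$
\A(t)=(A_0,tA_1)\,,\quad t>0\,,
$$
whose optimal products follow Sturmian sequences. Jenkinson \& Pollicott \cite{jp} proved that this behaviour is robust: on an explicit open subset of $M_2(\R)^2$, every pair generates a full Sturmian family (see Definition \ref{fulldef}), and hence uncountably many counterexamples. The aim of this article is to find the exact range of validity of these two conclusions, and to extend them to higher dimensions.

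\subsection{Statement of results}

Call $\A$ and $\A'$ \emph{equivalent} if $A_i'=c_iG^{-1}A_iG$ for non-zero complex scalars $c_i$ and an invertible complex matrix $G$. Passing to an equivalent pair merely reparametrizes the family $\A(t)$, up to scaling and similarity. A pair of invertible $2\times2$ matrices can be scaled so that $\det A_0=\det A_1=1$, and we then call
$$
(x,y,z)=(\tr A_0,\ \tr A_1,\ \tr A_0A_1)
$$
a \emph{trace triple} of the pair. It is unique up to changing the signs of two entries.

Let $\uu$ denote the set of $\A\in M_2(\R)^2$ such that $\A(t)$ is a finiteness counterexample for uncountably many $t$.

\begin{theorem}\label{countertheorem}
Let $\A=(A_0,A_1)\in M_2(\R)^2$.

\noindent{\rm(a)} Suppose that at least one of $A_0,A_1$ has real eigenvalues. If both determinants are positive and
\begin{equation}\label{gain}
r(A_0^nA_1^m)>r(A_0)^nr(A_1)^m\quad\text{for some }n,m\ge1\,,
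\end{equation}
then $\A\in\uu$. Otherwise $\A(t)$ has the finiteness property for every $t>0$.

\noindent{\rm(b)} Suppose that both matrices have real eigenvalues and positive determinant, and choose the trace triple with $x,y\ge2$. Then $\A\in\uu$ if and only if
$$
2z>xy+\sqrt{(x^2-4)(y^2-4)}\quad\text{or}\quad 2z<xy-3\sqrt{(x^2-4)(y^2-4)}\,.
$$

\noindent{\rm(c)} Among the pairs with positive determinants in which some matrix has non-real eigenvalues, $\uu$ contains an open subset of full Lebesgue measure.
\end{theorem}

Pairs with a non-positive determinant have the finiteness property (see Lemma \ref{negdet}). Theorem \ref{countertheorem} therefore identifies $\uu$ up to a null set, and provides an open subset of $\uu$ which can be enlarged only by a null set.

Our main result concerns the optimal products themselves.

\begin{notation}
Let $\m$ be the set of shift-invariant Borel probability measures on $\Omega=\{0,1\}^\N$. A word \emph{occurs} in $\mu\in\m$ if its cylinder has positive measure. Let $\p(\mu)$ be the measure of the cylinder $[1]$, and set
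$$
\Lambda_\A(\mu)=\inf_{n\ge1}\frac1n\int\log\|A(\omega_1\cdots\omega_n)\|\,d\mu(\omega)\,,
$$
where $\|\cdot\|$ is any operator norm. The measure $\mu$ is \emph{maximizing} for $\A$ if $\Lambda_\A(\mu)=\log r(\A)$. For $\alpha\in[0,1]$, the \emph{Sturmian measure} $\mu_\alpha$ is the unique invariant measure on the orbit closure of $(\lfloor n\alpha\rfloor-\lfloor(n-1)\alpha\rfloor)_{n\ge1}$. It satisfies $\p(\mu_\alpha)=\alpha$.
\end{notation}

\begin{defn}\label{fulldef}
The pair $\A$ \emph{generates a full Sturmian family} if every maximizing measure of every $\A(t)$ is Sturmian, and each $\mu_\alpha$ with $0<\alpha<1$ is maximizing for some $\A(t)$.
\end{defn}

\begin{theorem}\label{maintheorem}
A pair $\A\in M_2(\C)^2$ generates a full Sturmian family if and only if both matrices are invertible, and $\A$ has a real trace triple with $x,y\ge2$ satisfying one of the inequalities
\begin{align}
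2z&>xy+\sqrt{(x^2-4)(y^2-4)}\,,\tag{I}\label{typeI}\\
2z&\le-xy-\sqrt{(x^2+4)(y^2+4)}\,.\tag{II}\label{typeII}
\end{align}
\end{theorem}

We refer to these pairs as being of \emph{type I} and \emph{type II} respectively. Pairs of type II have $xyz<0$, so none is equivalent to a pair of non-negative matrices. As an illustration, the pair
$$
\left(\begin{pmatrix}1&1\\0&1\end{pmatrix},\begin{pmatrix}1&0\\c&1\end{pmatrix}\right),\quad c\in\R\,,
$$
belongs to $\uu$ if and only if $c\ne0$, and generates a full Sturmian family if and only if $c>0$ or $c\le-8$. The dependence of the Sturmian parameter on $t$ is described in Theorem \ref{deviltheorem}.

\begin{theorem}\label{dimtheorem}
For every $d\ge2$ there is a non-empty open subset of $M_d(\R)^2$, consisting of pairs of positive matrices, each member of which generates a full Sturmian family and uncountably many finiteness counterexamples.
\end{theorem}

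\begin{remark}
The definition in \cite{jp} also requires the Dirac measures $\mu_0$ and $\mu_1$ to arise. With that convention Theorem \ref{dimtheorem} is unchanged, and Theorem \ref{maintheorem} holds with $x,y>2$. Indeed, if $\|A_0\|=r(A_0)>0$ in some operator norm, then $\mu_0$ is maximizing for small $t$. If instead $x=2$, then the powers of $A_0$ are unbounded, and the existence of an extremal norm (see \S\ref{maxsub}) forces $r(\A(t))>r(A_0)$ for all $t$.
\end{remark}

\begin{remark}
When neither matrix has real eigenvalues, we do not determine the exceptional null set in Theorem \ref{countertheorem}(c). It is not empty, and the criterion in part (a) does not extend to it. For example, if $x=y=0$ and $|z|>2$ then (\ref{gain}) holds, but $A_i^2=-I$, so for each $t$ one of the words $0$, $1$, $01$ attains the supremum in (\ref{jsr}).
\end{remark}

\subsection{Relation with previous results}

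The strongest earlier extension of \cite{jp} that we know of is due to Gao \cite{gao}. He proved that every \emph{balanced} pair has a unique maximizing measure, and that it is Sturmian. His work builds on that of Laskawiec \cite{las} for \emph{co-parallel} pairs, and on a trace inequality of J{\o}rgensen \& Smith \cite{js}. Balanced pairs are the real pairs of type I, so the sufficiency of (\ref{typeI}), and the inclusion of these pairs in $\uu$, are known. We give a different proof because it works in every dimension. It rests on a crossing lemma in the spirit of Aubry \& Le Daeron \cite{al}, and is related to Hajek's multimodularity \cite{hajek}.

Laskawiec \cite{las} also proved the finiteness property for pairs with a non-positive determinant, and for pairs with crossing axes. His classification leaves open the pairs with positive determinants which are anti-parallel or contain an elliptic matrix. Non-Sturmian optimal products are known to appear in the region left open (see \cite{bl}, and the numerical study \cite{koz2}). According to \cite{gao}, all the $2\times2$ counterexamples previously constructed come from balanced pairs.

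The new contributions here are the sufficiency of (\ref{typeII}), the necessity in Theorem \ref{maintheorem}, the anti-parallel and elliptic cases of Theorem \ref{countertheorem}, and Theorem \ref{dimtheorem} for $d\ge3$. The derivative formulae of Lemma \ref{derivlemma} are modelled on those of Morris \& Sidorov \cite{ms}.

\subsection{Organisation of article}

Section \ref{prelim} collects preliminaries. Section \ref{twistsection} introduces a twist condition, and uses it to treat type I and to prove Theorem \ref{dimtheorem}. Section \ref{typeIIsection} treats type II, and Section \ref{necsection} completes the proof of Theorem \ref{maintheorem}. Theorem \ref{countertheorem} is proved in Sections \ref{realsection} and \ref{ellsection}. Section \ref{devilsection} describes the parameter map.

\section{Preliminaries}\label{prelim}

\subsection{Maximizing measures}\label{maxsub}

We use the following standard facts (see \cite{jungers,morris}). The function $\Lambda_\A$ is upper semicontinuous, $\Lambda_\A(\mu)$ is the average of $\Lambda_\A$ over the ergodic components of $\mu$, and $\max\Lambda_\A=\log r(\A)$. In particular the maximizing measures form a non-empty convex set, and almost every ergodic component of a maximizing measure is maximizing. The joint spectral radius is continuous.

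Call $\A$ \emph{normalised} if $r(\A)=1$. A norm is then \emph{extremal} if $\|A_0\|,\|A_1\|\le1$. An extremal norm exists if the products $A(w)$ are bounded, and this is the case if $\A$ is \emph{irreducible}, i.e.~has no non-trivial common invariant subspace. A reducible $2\times2$ pair is triangularizable, so has $r(\A)=\max_i r(A_i)$.

Given an extremal norm, call a word $w$ \emph{tight} if $\|A(w)\|=1$. Since $\log\|A(w)\|\le0$ for all $w$, the definition of $\Lambda_\A$ shows that
\begin{equation}\label{tight}
\text{every word occurring in a maximizing measure is tight.}
\end{equation}

An ergodic measure is Sturmian if and only if it is \emph{balanced}, meaning that $\bigl||v|_1-|v'|_1\bigr|\le1$ for all words $v,v'$ of equal length occurring in it. The class of Sturmian measures is preserved by exchanging the letters, and by the substitution $0\mapsto0$, $1\mapsto01$ (see \cite[Ch.~2]{lothaire}).

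\begin{lemma}\label{contlemma}
Suppose $\A(t)$ has a unique maximizing measure $\nu_t$ for each $t$ in some interval, and write $\p_\A(t)=\p(\nu_t)$. Then $\p_\A$ is continuous and non-decreasing, and $\A(t)$ is a finiteness counterexample whenever $\p_\A(t)$ is irrational. If the interval is $(0,\infty)$ and $r(A_0)r(A_1)>0$, then $\p_\A$ takes every value in $(0,1)$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{tilt}
\Lambda_{\A(t)}(\mu)=\Lambda_\A(\mu)+\p(\mu)\log t\,,
\end{equation}
which gives monotonicity. By upper semicontinuity, every limit point of $\nu_{t'}$ as $t'\to t$ is maximizing for $\A(t)$, which gives continuity. The finiteness property would yield a periodic maximizing measure, and this has rational parameter. Lastly $\log r(A_0)\le\log r(\A)+\p_\A(t)\log t$, so $\p_\A(t)\to0$ as $t\to0$. Symmetrically, $\p_\A(t)\to1$ as $t\to\infty$.
\end{proof}

Say that $\mu$ is \emph{carried by} the non-empty words $U,V$ if its support consists of shifts of infinite concatenations of $U$ and $V$.

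\begin{lemma}\label{recode}
Suppose $\A$ is normalised, and every maximizing measure is carried by $U,V$. Then $\B=(A(U),A(V))$ is normalised, and every maximizing measure for $\A$ is the image, under the substitution $0\mapsto U$, $1\mapsto V$, of a maximizing measure for $\B$.
\end{lemma}
\begin{proof}
The set of shifts of concatenations is a factor of the tower over $\Omega$ with heights $|U|,|V|$. So each invariant measure $\mu$ on it is the image of some $\nu\in\m$, and
$$\Lambda_\B(\nu)=\bigl(|U|\nu([0])+|V|\nu([1])\bigr)\Lambda_\A(\mu)\,.$$
If $\mu$ is maximizing then $\Lambda_\B(\nu)=0$. Since clearly $r(\B)\le1$, the result follows.
\end{proof}

\subsection{Trace identities}

For a pair in $SL_2(\C)$ with trace triple $(x,y,z)$, put
$$
\Delta=\tr(A_0A_1A_0^{-1}A_1^{-1})-2=x^2+y^2+z^2-xyz-4\,,
$$
so that
\begin{equation}\label{disc}
4\Delta=(2z-xy)^2-(x^2-4)(y^2-4)\,.
\end{equation}
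The pair is reducible over $\C$ if and only if $\Delta=0$. Otherwise it is determined up to similarity by its trace triple (see \cite{goldman}). The value of $\Delta$ is unchanged if $\A$ is replaced by $(A_1,A_0)$, $(A_0,A_0A_1)$ or $(A_0A_1,A_1)$. If $A_0$ is diagonal then direct computation gives
\begin{equation}\label{offdiag}
\Delta=-(x^2-4)(A_1)_{12}(A_1)_{21}\,.
\end{equation}

\begin{lemma}\label{eventually}
Let $A,B\in SL_2(\R)$ have $\tr A\ge2$, $\Delta>0$ and $|\tr A^nB|\to\infty$. Then $(A,A^NB)$ is of type I for all large $N$.
\end{lemma}
\begin{proof}
Put $x=\tr A$ and $z_n=\tr A^nB$. If $x>2$ then $z_{n+1}/z_n\to r(A)>x/2$. If $x=2$ then $z_n$ is a non-constant affine function of $n$. In both cases $z_{N+1}/z_N>x/2$ for large $N$. The pair $(A,A^NB)$ then has trace triple $(x,|z_N|,|z_{N+1}|)$, and (\ref{typeI}) follows from (\ref{disc}).
\end{proof}

\section{The twist condition}\label{twistsection}

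\begin{defn}
A pair $\A$ of non-negative $d\times d$ matrices satisfies the \emph{twist condition} if $P=A_0A_1$ and $Q=A_1A_0$ have positive entries, and
\begin{equation}\label{twist}
(\xi PWPu)(\xi QWQu)>(\xi PWQu)(\xi QWPu)
\end{equation}
for every product $W=A(w)$, including the empty one, and all non-zero non-negative row vectors $\xi$ and column vectors $u$.
\end{defn}

The condition is unaffected by positive scaling of either matrix. It implies that neither matrix has a zero row or column.

\subsection{A crossing lemma}

Let $f(w)$ be the logarithm of the sum of the entries of $A(w)$. We identify a word with its \emph{height function} $h(k)=|w_1\cdots w_k|_1$. If two words have the same length and the same number of ones, then so do the pointwise maximum $h\vee h'$ and minimum $h\wedge h'$ of their height functions. An \emph{$L$-crossing} of $h$ and $h'$ is a pair $(k,k')$ with $|k-k'|\le L$, $h(k)>h'(k)$ and $h(k')<h'(k')$.

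\begin{lemma}\label{crossing}
Suppose $\A$ satisfies the twist condition. For each $L$ there is $c_L>0$ such that if $h,h'$ as above have $N$ distinct $L$-crossings, then
$$
f(h\vee h')+f(h\wedge h')\ge f(h)+f(h')+c_LN\,.
$$
\end{lemma}
\begin{proof}
A \emph{move} at site $k$ raises the height at $k$ by one, replacing a factor $01$ by $10$. Pass from $g=h\wedge h'$ to $h$ by moves, through $g=g_0,g_1,\dots,g_a=h$. Similarly pass from $g$ to $h'$ through $g=g_0',\dots,g_b'=h'$. The first sequence of moves uses exactly the sites where $h>h'$, and the second exactly those where $h<h'$.

Since $h-h'$ changes by at most one at each step, sites of different kinds are never adjacent. Hence each $g_{i,j}=g_i+g_j'-g$ is a height function, and
\begin{multline*}
f(h\vee h')+f(h\wedge h')-f(h)-f(h')\\
=\sum_{i=1}^a\sum_{j=1}^b\bigl(f(g_{i,j})+f(g_{i-1,j-1})-f(g_{i,j-1})-f(g_{i-1,j})\bigr)\,.
\end{multline*}
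If the two moves in a summand are at sites $k,k'$, then that summand is the logarithm of the ratio of the two sides of (\ref{twist}), for some $\xi,u$ and some $w$ of length $|k-k'|-2$. So it is positive. By homogeneity and compactness it is at least some $c_L>0$ when $|k-k'|\le L$. Each $L$-crossing accounts for at least one such summand.
\end{proof}

Put $F(w)=\log r(A(w))=\lim_{j\to\infty}f(w^j)/j$. Suppose that $h,h'$ are height functions on $\Z$ of two periodic sequences, with a common period and the same number of ones per period, and that they have an $L$-crossing. Then they agree at some site. Applying Lemma \ref{crossing} to $j$ periods starting at that site, and letting $j\to\infty$, gives
\begin{equation}\label{periodic}
F(h\vee h')+F(h\wedge h')\ge F(h)+F(h')+c_L\,,
\end{equation}
where $F$ is evaluated on one common period.

\begin{prop}\label{twistprop}
If $\A$ satisfies the twist condition then each $\A(t)$ has a unique maximizing measure, and $\A$ generates a full Sturmian family.
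\end{prop}
\begin{proof}
By Lemma \ref{contlemma} it suffices to show that a normalised pair satisfying the twist condition has a unique maximizing measure, and that this is Sturmian.

Below, $K$ denotes various constants. We have $F\le0$, and positivity of $P$ gives $f(w)\le F(w01)+K\le K$. So there is an extremal norm, and (\ref{tight}) gives $f(w)\ge-K$ for every word occurring in a maximizing measure.

\smallskip\noindent\emph{Step 1: ergodic maximizing measures are Sturmian.}
Suppose such a measure $\mu$ is not balanced. Then words $v,v'$ of some common length $q$ occur in $\mu$, with $|v|_1>p>|v'|_1$ for an integer $p$. By ergodicity, some word $v''$ occurring in $\mu$ contains both $v$ and $v'$. Moreover, for each $N$ some word $w$ occurring in $\mu$ contains $N$ disjoint copies of $v''$.

Fix a word $e$ of length $q$ with $p$ ones. At a site $k$ with $q\le k\le|w|$, the height functions of $we$ and $ew$ differ by $|w_{k-q+1}\cdots w_k|_1-p$. They therefore have at least $N$ distinct $|v''|$-crossings. Since $f(we)$ and $f(ew)$ are bounded below independently of $N$, and $f\le K$, this contradicts Lemma \ref{crossing} for large $N$.

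\smallskip\noindent\emph{Step 2: if $\mu_\alpha$ and $\mu_{\alpha'}$ are maximizing, then so is $\mu_{p/q}$ whenever $\alpha<p/q<\alpha'$.}
Take words of length $n=Nq-4$ occurring in $\mu_\alpha$ and in $\mu_{\alpha'}$. Let $X$ be the prefix of length $l$ of the first, and $X'$ the suffix of length $n-l$ of the second. As $l$ runs from $0$ to $n$, the number of ones in $Z=X01X'01$ moves from $n\alpha'+O(1)$ to $n\alpha+O(1)$, in steps of size at most one. So for large $N$ we can arrange that $|Z|_1=Np$. Positivity of $P$ gives $F(Z)\ge f(X)+f(X')-K$, which is bounded below.

Now let $w$ maximize $F$ among words of length $Nq$ with $Np$ ones, and let $h$ be the height function of its periodic extension. By (\ref{periodic}), $h$ has no crossing with any of its translates $h(\cdot+q')-p'$. Thus the periodic orbit of $w$ is balanced, and $Nq\,\Lambda_\A(\mu_{p/q})=F(w)\ge F(Z)\ge-K$. Now let $N\to\infty$.

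\smallskip\noindent\emph{Step 3: uniqueness.}
If there were more than one maximizing measure, Steps 1 and 2 would give rationals $0<a<b<1$ with $\mu_a$ and $\mu_b$ maximizing. Let $n$ be a common denominator, and let $U,V$ be the words of length $n$ with height functions $\lfloor ka\rfloor$ and $\lfloor kb\rfloor$. The matrices $A(U)$ and $A(V)$ are positive with spectral radius one, so their powers converge to positive matrices. Hence $g(m)=F(U^mV^m)$ has a finite limit $g_\infty\le0$.

Let $h,h'$ be the height functions, vanishing at $0$, of the periodic extensions of $U^mV^{2m}U^m$ and $V^mU^{2m}V^m$. Then $h\le h'$ on $[0,2mn]$ and $h\ge h'$ on $[2mn,4mn]$, and $(-n,n)$ is a $2n$-crossing. Over one period, $h\vee h'$ reads $(V^mU^m)^2$ and $h\wedge h'$ reads $(U^mV^m)^2$. So (\ref{periodic}) gives $4g(m)\ge2g(2m)+c_{2n}$. It follows that $g_\infty>0$, a contradiction.
\end{proof}

\subsection{Pairs satisfying the twist condition}

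\begin{prop}\label{typeIprop}
Every pair of type I is equivalent to a pair satisfying the twist condition.
\end{prop}
\begin{proof}
Put $a=x/2$, $b=y/2$ and $D=(a^2-1)(b^2-1)$. By (\ref{typeI}) there is $c>0$ with $c^4>D$ and $c^2+Dc^{-2}=z-2ab$. The pair
\begin{equation}\label{normalform}
A_0=\begin{pmatrix}a&c\\(a^2-1)/c&a\end{pmatrix},\qquad
A_1=\begin{pmatrix}b&(b^2-1)/c\\c&b\end{pmatrix}
\end{equation}
has trace triple $(x,y,z)$ and $\Delta>0$, so is equivalent to the given one. Here $P$ is positive, $P_{11}-P_{22}=c^2-Dc^{-2}>0$, and $Q$ is obtained from $P$ by exchanging its diagonal entries. Consequently
\begin{align*}
\det(Pu,Qu)&=(P_{11}-P_{22})(P_{21}u_1^2+zu_1u_2+P_{12}u_2^2)>0\,,\\
\det\begin{pmatrix}\xi P\\ \xi Q\end{pmatrix}&=(P_{11}-P_{22})(P_{12}\xi_1^2+z\xi_1\xi_2+P_{21}\xi_2^2)>0\,.
\end{align*}
The difference between the two sides of (\ref{twist}) is the product of these two determinants with $\det W=1$.
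\end{proof}

\begin{proof}[Proof of Theorem \ref{dimtheorem}]
By the Cauchy-Binet formula, the difference between the two sides of (\ref{twist}) equals
$$
(\xi P\wedge\xi Q)\,({\textstyle\bigwedge^2}W)\,(Pu\wedge Qu)\,.
$$
So a pair of positive matrices satisfies the twist condition if, in some basis of $\bigwedge^2\R^d$, the matrices $\bigwedge^2A_i$ and the vectors $Pu\wedge Qu$, $\xi P\wedge\xi Q$ all have positive entries. As $u$ and $\xi$ may be restricted to the unit simplex, this is an open condition. By Proposition \ref{twistprop} and Lemma \ref{contlemma}, we need only find one pair satisfying it.

Let $(B_0,B_1)$ be of the form (\ref{normalform}) with $a,b>1$. Let $E$ be the $d\times2$ matrix with rows $(1,0),(0,1),\dots,(0,1)$, and let $E'$ be its transpose with the second row divided by $d-1$, so that $E'E=I$. The matrices $A_i=EB_iE'$ are positive. The column vector $\mathbf e=\bigwedge^2E$ and the row vector $\mathbf e'=\bigwedge^2E'$ satisfy $\mathbf e'\mathbf e=1$, so in a suitable basis both have positive entries. Now $\bigwedge^2A_i=\mathbf e\,\mathbf e'$. By the proof of Proposition \ref{typeIprop}, $Pu\wedge Qu$ is a positive multiple of $\mathbf e$, and $\xi P\wedge\xi Q$ is a positive multiple of $\mathbf e'$.
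\end{proof}

\section{Pairs of type II}\label{typeIIsection}

\begin{prop}\label{typeIIprop}
Every pair of type II generates a full Sturmian family.
\end{prop}
\begin{proof}
Let $\zeta>1$ satisfy $\zeta+\zeta^{-1}=-z$, and define
$$
a=\frac{x\zeta+y}{\zeta-\zeta^{-1}}\,,\qquad b=\frac{y\zeta+x}{\zeta-\zeta^{-1}}\,,\qquad q=\sqrt{1+ab/\zeta}\,.
$$
Then $a-b/\zeta=x$ and $b-a/\zeta=y$. The matrices
$$
A=\begin{pmatrix}a&-q\\q&-b/\zeta\end{pmatrix},\qquad
B=\begin{pmatrix}b&-q/\zeta\\q\zeta&-a/\zeta\end{pmatrix}
$$
have determinant one, and $C=-AB=\diag(\zeta,\zeta^{-1})$. Since $\Delta>0$, we may assume that $\A=(A,B)$. Also
$$
\frac{ab}{\zeta}=\frac{x^2+y^2-xyz}{z^2-4}\,,
$$
and (\ref{typeII}) says precisely that this quantity is at most $1$.

Let $(sA,\tau B)$ be the normalisation of $\A(t)$. Then $s\tau\zeta\le1$, so $(sa)(\tau b)\le1$. Exchanging the two matrices exchanges $a$ and $b$, so we may assume that
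\begin{equation}\label{taub}
\tau b\le1\,.
\end{equation}
We claim that $11$ occurs in no maximizing measure. Given this, every maximizing measure is carried by $0,01$. The pair $(A,C)$ has trace triple $(x,|z|,x|z|+y)$, so is of type I. By Lemma \ref{recode} and Propositions \ref{twistprop} and \ref{typeIprop}, the maximizing measure for $\A(t)$ is therefore unique and Sturmian, and Lemma \ref{contlemma} finishes the proof.

To prove the claim we follow the \emph{slope} $v=u_2/u_1$ of a vector $u$. Consider a matrix $\left(\begin{smallmatrix}e&-q\\q&-e'\end{smallmatrix}\right)$ with $e,e'>0$, determinant one, and trace at least $2$. Then $e+e'\ge2q$ and $e>q>e'$. For $v\in[0,1]$, the matrix multiplies $u_1$ by $e-qv>0$, and acts on slopes by the increasing map $v\mapsto(q-e'v)/(e-qv)$, which sends $[0,1]$ into $(0,1]$.

This applies to $A$, and also to $B$ after rescaling slopes by $\zeta$. Thus $B$ acts as an increasing map on $[0,\zeta]$, and sends $0$ to $q\zeta/b>1$. Its least fixed point $v_B$ lies in $(1,\zeta]$, and on $[0,v_B]$ the action of $B$ never decreases the slope. Finally $C$ divides slopes by $\zeta^2$, so maps $[0,v_B]$ into $[0,1]$.

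For a word $w=0^{n_1}1^{m_1}\cdots0^{n_k}1^{m_k}$ with all exponents positive, the corresponding product of the normalised pair is, up to sign,
\begin{equation}\label{blocks}
\prod_{j=1}^k(sA)^{n_j-1}(s\tau C)(\tau B)^{m_j-1}\,.
\end{equation}
Apply the factors of (\ref{blocks}) in turn to a vector with slope in $[0,1]$. The slope remains in $[0,v_B]$, and lies in $[0,1]$ whenever $sA$ is applied. The first coordinate is multiplied by
$$
s(a-qv)\,,\qquad s\tau\zeta\,,\qquad\text{or}\qquad\tau(b-qv/\zeta)\,,
$$
and each of these is positive and non-increasing in $v$. Let $M(w)$ be the final first coordinate when the initial vector is $(1,0)^T$. The initial vector $(1,1)^T$ gives a positive first coordinate which is no larger. So $M(w)$ is comparable to the norm of (\ref{blocks}), uniformly in $w$.

Delete all the factors $\tau B$ from (\ref{blocks}), obtaining the product for the word $w'=0^{n_1}1\cdots0^{n_k}1$. This does not increase any slope, so $M(w')$ is at least $M(w)$ divided by the product of the deleted multipliers. By (\ref{taub}) each deleted multiplier is at most $1$. It is at most $1-\delta_L$, for some $\delta_L>0$, if another factor $\tau B$ was applied at most $L$ steps earlier, because the slope is then bounded away from zero.

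Suppose $11$ occurs in an ergodic maximizing measure $\mu$. Since $\tau r(B)<\tau b\le1$ we have $\mu\neq\mu_1$. By ergodicity there is an $L$, and there are words $w$ of the above form occurring in $\mu$, for which arbitrarily many deleted multipliers are at most $1-\delta_L$. By (\ref{tight}), $M(w)$ is bounded below, so $M(w')$ is unbounded. This contradicts the existence of an extremal norm, and proves the claim.
\end{proof}

\section{Necessity of the trace inequalities}\label{necsection}

\emph{Christoffel pairs} of words are generated from $(0,1)$ by the operations $(U,V)\mapsto(U,UV)$ and $(U,V)\mapsto(UV,V)$. We call the products $W=UV$ \emph{Christoffel words}, and write $\alpha_W=|W|_1/|W|$. It is classical (see \cite{blrs}) that $\alpha_V-\alpha_U=1/(|U||V|)$, that each rational in $(0,1)$ equals $\alpha_W$ for exactly one Christoffel word $W$, and that $\mu_{\alpha_W}$ is supported on the periodic orbit of $W$.

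Throughout this section, suppose that $\A\in M_2(\C)^2$ generates a full Sturmian family. A proper convex combination of distinct Sturmian measures is not Sturmian, so each $\A(t)$ has a unique maximizing measure. In particular $r(\A)>0$. By (\ref{tilt}), the function $\beta(\alpha)=\Lambda_\A(\mu_\alpha)$ on $[0,1]$ is finite, and has a strictly supporting line, at each point of $(0,1)$. It is therefore strictly concave. Writing $\ell(W)=\log r(A(W))=|W|\beta(\alpha_W)$, we obtain
\begin{equation}\label{superadd}
\ell(UV)>\ell(U)+\ell(V)\quad\text{for every Christoffel pair }(U,V)\,.
\end{equation}

If $C=A_0A_1$ were singular then $C^2=(\tr C)C$, so $\ell(00101)=\ell(001)+\ell(01)$, contrary to (\ref{superadd}). We may therefore assume that $\A\in SL_2(\C)^2$. Triangular pairs violate (\ref{superadd}), so $\Delta\ne0$. Since $\ell\ge0$, (\ref{superadd}) also shows that for each Christoffel word $W$, the matrix $A(W)$ has an eigenvalue $\zeta_W$ with $|\zeta_W|>1$. Let $\Pi_W$ be the corresponding spectral projection, and put
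$$
z_W=\tr A(W)\,,\qquad\eta_W=\frac{\Delta}{z_W^2-4}\,.
$$

\begin{lemma}\label{derivlemma}
Let $(U,V)$ be a Christoffel pair and $W=UV$. The one-sided derivatives of $\beta$ satisfy
\begin{align}
\beta_+'(\alpha_U)&=|U|\log|\tr\Pi_UA(V)|-|V|\ell(U)\quad\text{if }|U|\ge2\,,\label{right}\\
\beta_-'(\alpha_V)&=|U|\ell(V)-|V|\log|\tr\Pi_VA(U)|\quad\text{if }|V|\ge2\,,\label{left}
\end{align}
the traces being non-zero, and
\begin{equation}\label{corner}
\beta_-'(\alpha_W)-\beta_+'(\alpha_W)=-|W|\log|1-\eta_W|\,.
\end{equation}
\end{lemma}
\begin{proof}
The chord of $\beta$ between $\alpha_U$ and $\alpha_V$ has slope $|U|\ell(V)-|V|\ell(U)$. We apply this to the Christoffel pairs $(U,U^nV)$. Now
$$z_{U^nV}=\zeta_U^n\tr\Pi_UA(V)+O(|\zeta_U|^{-n})\,,$$
and the leading coefficient is non-zero because $\ell(U^nV)\to\infty$ by (\ref{superadd}). Letting $n\to\infty$ gives (\ref{right}). The pairs $(UV^n,V)$ give (\ref{left}) in the same way.

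Choose a basis in which $A(W)=\diag(\zeta_W,\zeta_W^{-1})$, and let $e,e'$ be the diagonal entries of $A(U)$. Then $\tr\Pi_WA(U)=e$, and $\tr\Pi_WA(V)=e'\zeta_W$ because $A(V)=A(U)^{-1}A(W)$. By (\ref{offdiag}), $ee'=1-\eta_W$. Formula (\ref{corner}) follows on applying (\ref{left}) to $(U,W)$ and (\ref{right}) to $(W,V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Sufficiency follows from Propositions \ref{twistprop}, \ref{typeIprop} and \ref{typeIIprop}. For necessity, concavity of $\beta$ and (\ref{corner}) give
\begin{equation}\label{eta}
|1-\eta_W|\le1\,,\quad\text{and hence}\quad\re\eta_W>0\,,
\end{equation}
for every Christoffel word $W=UV$.

We first show that the trace triple is real. By Lemma \ref{derivlemma} and its proof, $\eta_{UW^n}=(c+o(1))\zeta_W^{-2n}$ for some $c\ne0$. So (\ref{eta}) implies that the limit points of the sequence $(\zeta_W/|\zeta_W|)^{2n}$ lie in a closed semicircle. These limit points form a closed subgroup of the circle, so $\zeta_W^2$ is real. Thus $z_W^2-4=\zeta_W^2+\zeta_W^{-2}-2$ is real, with the same sign as $\zeta_W^2$. By (\ref{eta}) this sign is that of $\re\Delta$, so it is independent of $W$.

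If the sign were negative then every $z_W$ would be purely imaginary and non-zero, contradicting the Cayley-Hamilton relation $z_{UW^3}+z_{UW}=z_Wz_{UW^2}$. So every $z_W$ is real with $|z_W|>2$. The relations $z_{0001}+z_{01}=xz_{001}$ and $z_{0111}+z_{01}=yz_{011}$ then show that $x$ and $y$ are real.

If $|x|<2$ then $A_0^{n_j}\to I$ along some sequence $n_j\to\infty$, so $\ell(0^{n_j+1}1)\to\ell(01)$. This is impossible, since $\ell(0^n1)$ is strictly increasing in $n$ by (\ref{superadd}). Hence $|x|\ge2$, and similarly $|y|\ge2$. Choose the signs so that $x,y\ge2$.

If $z>0$ then (\ref{superadd}) gives
$$
2z=4\cosh\ell(01)>4\cosh(\ell(0)+\ell(1))=xy+\sqrt{(x^2-4)(y^2-4)}\,,
$$
which is (\ref{typeI}). If $z<0$, apply (\ref{eta}) with $W=01$ to get $\Delta\le2(z^2-4)$, that is,
\begin{equation}\label{quadratic}
z^2+xyz-x^2-y^2-4\ge0\,.
\end{equation}
For negative $z$ this is (\ref{typeII}).
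\end{proof}

\section{Counterexamples when one matrix has real eigenvalues}\label{realsection}

The following lemma is due to Laskawiec \cite{las}; we include a short proof.

\begin{lemma}\label{negdet}
If $A,B\in M_2(\R)$ and $\det B\le0$, then $(A,B)$ has the finiteness property.
\end{lemma}
\begin{proof}
We may assume the pair is irreducible. It suffices to show that
\begin{equation}\label{submult}
r(A^{n_1}B\cdots A^{n_k}B)\le\prod_jr(A^{n_j}B)\quad\text{for all }n_j\ge0\,.
\end{equation}
Indeed, $r(A,B)$ is then the supremum of $r(A)$ and the numbers $r(A^nB)^{1/(n+1)}$. This supremum is attained, since the upper limit of the latter is at most $r(A)$.

If $B$ has rank one then (\ref{submult}) is an equality, so suppose that $\det B<0$. A dimension count gives a non-zero symmetric matrix $G$ with $GA$ and $GB$ symmetric. Its kernel is invariant under $A$ and $B$, so $G$ is invertible. If $G$ is definite then $A$ and $B$ are self-adjoint for a common inner product, and $r(A,B)=\max(r(A),r(B))$. Otherwise $GB$ is definite. Since $GB\,A^nB=B^TGA^nB$ is symmetric, the matrices $A^nB$ are then self-adjoint for a common inner product, and (\ref{submult}) follows.
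\end{proof}

In the remaining cases we look for counterexamples among the parameters at which the letter $1$ is rare.

\begin{prop}\label{hypprop}
Let $A=\diag(1,\kappa)$ with $0<\kappa<1$, and let $B\in M_2(\R)$ have positive determinant. Put
$$
\Pi=\diag(1,0)\,,\qquad b_m=\tr\Pi B^m\,,\qquad\sigma=\sup_{m\ge1}|b_m|^{1/m}\,.
$$
{\rm(a)} If $\sigma\le1$ and $r(B)\le1$, then $r(A,B)=1$.

\noindent{\rm(b)} If $\sigma>r(B)$, then every interval $(\sigma^{-1},\sigma^{-1}+\delta)$ contains uncountably many $t$ for which $(A,tB)$ is a finiteness counterexample.
\end{prop}
\begin{proof}
(a) Since
\begin{equation}\label{convex}
A=\kappa I+(1-\kappa)\Pi\,,
\end{equation}
every product of $A$ and $B$ is a convex combination of products of $\Pi$ and $B$. The trace of each of these is either a product of numbers $b_m$, or the trace of a power of $B$. So all products of $A$ and $B$ have trace of modulus at most $2$. Applying this to their powers shows that they have spectral radius at most $1$.

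(b) Scale $B$ so that $\sigma=1>r(B)$. Then $B$ is not triangular, so $(A,B)$ is irreducible. The set $J=\{m\ge1:|b_m|=1\}$ is finite and non-empty; let $m_*=\max J$. For $m,m'\in J$ put
$$
\vartheta_{m,m'}=\frac{b_{m+m'}}{b_mb_{m'}}-1=\frac{(B^m)_{12}(B^{m'})_{21}}{b_mb_{m'}}\,.
$$
Each $B^m$ with $m\in J$ is a linear combination of $I$ and $B$, and is not scalar since $r(B^m)<1$. So its off-diagonal entries are non-zero. As $|b_{m+m'}|\le1$, we deduce that
\begin{equation}\label{theta}
-2\le\vartheta_{m,m'}<0\,.
\end{equation}

By (a) we have $r(A,B)=1$. For $t>1$ we have $r(A,tB)>1$, because $r(A^n(tB)^m)\to t^m$ as $n\to\infty$ for $m\in J$. So the normalisation $(sA,\tau B)$ of $(A,tB)$ has $s<1$, and tends to $(A,B)$ as $t\to1$. Let $\mu$ be an ergodic maximizing measure for this pair, and note that $\mu\neq\mu_0$.

\smallskip\noindent\emph{Step 1: the ones are sparse.}
In any extremal norm for $(A,B)$ we have $\|\Pi\|=1$. By (\ref{convex}), replacing a factor $A$ by $\Pi$ in a product of norm one leaves the norm equal to one. Hence $01^m0$ can be tight only if $m\in J$. Similarly, for $m,m'\in J$ and $n\ge1$ the word $01^m0^n1^{m'}0$ is not tight, because
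$$
\|\Pi B^mA^nB^{m'}\Pi\|=|1+\vartheta_{m,m'}\kappa^n|<1\,.
$$
Also $1^m$ is not tight for large $m$.

Scale extremal norms to have maximum $1$ on the unit circle. Along any sequence of normalised pairs tending to $(A,B)$, extremal norms subconverge to a non-zero seminorm. Its kernel is invariant, so it is an extremal norm for $(A,B)$. Thus the norms in question are uniformly equivalent, and a word which is tight for no extremal norm of $(A,B)$ remains non-tight for $t$ near $1$.

By (\ref{tight}), for $t$ near $1$ every maximal block of ones in $\mu$ therefore has length in $J$. Moreover, the length $n$ of the shortest maximal block of zeros tends to infinity as $t\to1$, uniformly in $\mu$. In particular,
\begin{equation}\label{sparse}
0<\frac{\p(\mu)}{1-\p(\mu)}\le\frac{m_*}{n}\,.
\end{equation}

\smallskip\noindent\emph{Step 2: every block of ones has length $m_*$.}
Some word $0^n1^m0^n1^{m'}0^n$ occurs in $\mu$, and so is tight. Put $X=A^nB^m$ and $Y=B^{m'}A^n$. Since $A^n=\Pi+O(\kappa^n)$, we have
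$$X\Pi Y=b_mb_{m'}\Pi+O(\kappa^n)\,,\qquad X(I-\Pi)Y=\vartheta_{m,m'}X\Pi Y+O(\kappa^n)\,.$$
Therefore
$$
XA^kY=(1+\vartheta_{m,m'}\kappa^k)X\Pi Y+O(\kappa^{k+n})\,.
$$
Tightness gives $s\|XA^{n+1}Y\|\le\|XA^nY\|$. With (\ref{theta}), this yields $\log(1/s)\ge c\kappa^n$ for a constant $c>0$, once $t$ is close to $1$. Next,
$$
0=\Lambda_{(A,B)}(\mu)+(1-\p(\mu))\log s+\p(\mu)\log\tau
$$
and $\Lambda_{(A,B)}(\mu)\le0$, so (\ref{sparse}) gives
\begin{equation}\label{taularge}
\log\tau\ge cn\kappa^n/m_*\,.
\end{equation}
If a block of ones had length $m<m_*$ then $0^n1^m0^n$ would be tight, so
$$\tau^{m_*-m}\le\frac{\|A^nB^mA^n\|}{\|A^nB^{m_*}A^n\|}=1+O(\kappa^n)\,.$$
This contradicts (\ref{taularge}) when $t$ is close to $1$.

\smallskip\noindent\emph{Step 3: conclusion.}
By (\ref{offdiag}) and (\ref{theta}), Lemma \ref{eventually} applies to $(A,B^{m_*})$ after scaling. So we may fix $N$ such that $(A,A^NB^{m_*})$ is of type I. For $t$ near $1$, every maximizing measure is carried by $0,0^N1^{m_*}$. By Lemma \ref{recode} and Propositions \ref{twistprop} and \ref{typeIprop}, the maximizing measure is unique. By Lemma \ref{contlemma} and (\ref{sparse}), its parameter is a continuous positive function of $t$ which tends to $0$ as $t\to1$. So it takes uncountably many irrational values on every interval $(1,1+\delta)$.
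\end{proof}

\begin{prop}\label{parprop}
If $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $B\in SL_2(\R)$ has $B_{21}\ne0$, then $(A,B)\in\uu$.
\end{prop}
\begin{proof}
The pair is irreducible and the powers of $A$ are unbounded. So the normalisation $(sA,\tau B)$ of $(A,tB)$ has $s<1$ and $\tau<t$. Put $z_n=\tr A^nB=\tr B+nB_{21}$. The Cayley-Hamilton theorem for $A^nB$ gives
$$
BA^nB=z_nB-A^{-n}=z_nB-2I+A^n\,.
$$
In an extremal norm, it follows that $\|(\tau B)(sA)^n(\tau B)\|\le t|z_n|+3t^2$. So for any $N$, if $t$ is small then none of the words $10^n1$ with $0\le n<N$ is tight, and every maximizing measure is carried by $0,0^N1$.

Here $\Delta=B_{21}^2>0$, so $(A,A^NB)$ is of type I for large $N$, by Lemma \ref{eventually}. As before, for small $t$ the maximizing measure is unique, and its parameter is continuous, positive, and tends to $0$ with $t$. Lemma \ref{contlemma} now applies.
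\end{proof}

\begin{proof}[Proof of Theorem \ref{countertheorem}(a),(b)]
(a) By Lemma \ref{negdet} we may assume that both determinants are positive, and by symmetry that $A_0$ has real eigenvalues. If $\A$ is reducible then (\ref{gain}) fails and every $\A(t)$ has the finiteness property. So assume that $\A$ is irreducible.

If $A_0$ has a repeated eigenvalue then $\A$ is equivalent to a pair as in Proposition \ref{parprop}. Thus $\A\in\uu$, and (\ref{gain}) holds because $|z_n|\to\infty$.

Otherwise we may take $\A=(A,B)$ as in Proposition \ref{hypprop}, with $r(B)=1$. If $\sigma\le1$ then $r(\A)=1$. In this case (\ref{gain}) fails, and $r(\A(t))=\max(1,t)$ is attained by a single letter. If $\sigma>1$ then $\A\in\uu$, and (\ref{gain}) holds because $r(A^nB^m)\to|b_m|$ as $n\to\infty$.

(b) If $x=2$ or $y=2$, the proof of (a) shows that $\A\in\uu$ if and only if $\A$ is irreducible. By (\ref{disc}) this means that $2z\ne xy$, as claimed.

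Suppose $x,y>2$. Let $\Pi_0,\Pi_1$ be the leading spectral projections of $A_0,A_1\in SL_2(\R)$, and put $a=\tr\Pi_0\Pi_1$. From $A_0=\frac x2I+\sqrt{x^2-4}\,(\Pi_0-\frac12I)$, and the analogous formula for $A_1$, we get
$$
2z=xy+(2a-1)\sqrt{(x^2-4)(y^2-4)}\,.
$$
On the other hand $r(A_1)^{-m}\tr\Pi_0A_1^m=a+(1-a)r(A_1)^{-2m}$. This has modulus greater than $1$ for some $m$ if and only if $|a|>1$, which is the stated condition.
\end{proof}

\section{Counterexamples when one matrix is elliptic}\label{ellsection}

Let $R_\theta$ denote rotation by $\theta$. Consider a non-commuting real pair with positive determinants, whose first matrix has non-real eigenvalues. By polar decomposition it is equivalent to
$$
A=R_\theta\,,\qquad B=R_\phi S\,,\qquad S=\diag(1,\kappa)\,,\quad0<\kappa<1\,.
$$
Write $\langle\chi\rangle$ for the distance from $\chi$ to $\pi\Z$, and put $\epsilon_k=\langle k\theta+\phi\rangle$. The idea is that if $\epsilon_n$ is much smaller than its predecessors, then over a suitable range of parameters the problem reduces to the pair $(A^nB,A)$, to which Proposition \ref{hypprop} applies.

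In this section all norms are Euclidean, and all constants depend only on $\kappa$, locally uniformly.

\begin{prop}\label{ellprop}
There is a constant $c>0$ with the following property. Suppose that for some $n\ge0$,
\begin{equation}\label{record}
0<\epsilon_n<c\eta\,,\quad\text{where}\quad\eta=\min(1,\epsilon_0,\dots,\epsilon_{n-1})\,.
\end{equation}
Then $C=A^nB$ has real eigenvalues of distinct moduli. If its leading spectral projection $\Pi$ satisfies $|\tr\Pi A^k|>1$ for some $k\ge1$, then $(A,B)\in\uu$. This last condition holds whenever $\theta/\pi$ is irrational.
\end{prop}
\begin{proof}
Write $\epsilon=\epsilon_n$, so that $C=\pm R_{\pm\epsilon}S$. For small $c$, the matrix $C$ has real eigenvalues of distinct moduli, and $\lambda=r(C)=1-O(\epsilon^2)$. Its left and right leading eigenvectors make an angle $\psi=O(\epsilon)$, and $\psi\ne0$ because $C$ is not symmetric. With a suitable choice of sign for $\psi$,
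$$
b_k=\tr\Pi A^k=\frac{\cos(k\theta+\psi)}{\cos\psi}\,.
$$
This proves the last assertion. It also shows that $|b_k|>1$ only if $\langle k\theta\rangle<2|\psi|$. For $1\le k\le n$ we have $\langle k\theta\rangle\ge\epsilon_{n-k}-\epsilon>2|\psi|$, provided $c$ is small. So $\sigma=\sup_k|b_k|^{1/k}$, which exceeds $1$ by hypothesis, satisfies $\sigma^n\le1/\cos\psi=1+O(\epsilon^2)$.

By Proposition \ref{hypprop}, there are uncountably many normalised finiteness counterexamples $(\gamma C,sA)$ with $s$ as close as we please to $1/\sigma$. In particular we may assume that $s<1$ and $s^n\ge1-O(\epsilon^2)$. Given such a pair, choose $\tau>0$ so that $(sA,\tau B)$ is normalised. Since $\tau s^n\lambda\le1$, we have $\tau\le1+O(\epsilon^2)$.

\smallskip\noindent\emph{Step 1: every product of $sA$ and $\tau B$ has norm at most $K=1+O(\epsilon^2)$.}
Let $X$ have the largest norm among products of length at most $L$, and suppose $\|X\|>1$. Then $X$ begins and ends with a factor $\tau B$. Let $v$ be a unit vector with $\|Xv\|=\|X\|$. By maximality, when $X$ is applied to $v$, neither the first nor the last factor shortens the vector on which it acts. Since $\tau\le1+O(\epsilon^2)$, both of these vectors lie within angle $O(\epsilon)$ of the first coordinate axis.

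It follows that $Y=(sA)^nX$ turns the line through $v$ by an angle $\chi=O(\epsilon)$. If $\nu_1=s^n\|X\|$ and $\nu_2$ are the singular values of $Y$, then $|\tr Y|=(\nu_1+\nu_2)\cos\chi$. As $r(Y)\le1$, we have $|\tr Y|\le1+\det Y=1+\nu_1\nu_2$. Therefore
$$
(\nu_1-1)(1-\nu_2)\le(\nu_1+\nu_2)(1-\cos\chi)\,.
$$
If $\nu_1>1$ then $\nu_2\le\det Y\le\tau^2\kappa\le(1+\kappa)/2$, so $\nu_1\le1+O(\epsilon^2)$. In either case $\|X\|\le1+O(\epsilon^2)$, independently of $L$.

\smallskip\noindent\emph{Step 2: every maximizing measure for $(sA,\tau B)$ is carried by $0,0^n1$.}
There is $c_1>0$ such that $\|SR_\chi S\|\le1-c_1\langle\chi\rangle^2$ for all $\chi$. Indeed, $S$ does not increase angles with the first axis, so one of the two factors $S$ acts on a vector at angle at least $\langle\chi\rangle/2$ from that axis. Hence for $0\le k<n$, the product corresponding to $10^k1$ has norm at most $\tau^2(1-c_1\eta^2)$. If a word contains $j$ disjoint copies of $10^k1$, its product therefore has norm at most
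$$
K\bigl(K\tau^2(1-c_1\eta^2)\bigr)^j\,.
$$
By (\ref{record}), $K\tau^2(1-c_1\eta^2)<1$ for small $c$. So any ergodic measure in which $10^k1$ occurs has negative exponent, and is not maximizing.

\smallskip\noindent\emph{Step 3: conclusion.}
By Lemma \ref{recode}, the pair $(\tau s^nC,sA)$ is normalised. There is at most one $\gamma>0$ for which $(\gamma C,sA)$ is normalised: as $s<1$, any maximizing measure of such a pair gives positive frequency to $C$, so increasing $\gamma$ strictly increases the joint spectral radius. Thus $\tau s^n=\gamma$.

A periodic maximizing measure for $(sA,\tau B)$ would be carried by $0,0^n1$, and so would yield one for $(\gamma C,sA)$. Hence $(sA,\tau B)$ is a finiteness counterexample. The ratio $\tau/s$ determines $s$ and $\tau$, and therefore $\gamma$, so uncountably many ratios arise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countertheorem}(c)]
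The hypotheses of Proposition \ref{ellprop} are open conditions. By symmetry between the two matrices and Fubini's theorem, it suffices to fix $\kappa$, fix $\theta$ with $\theta/\pi$ irrational, and prove that almost every $\phi$ satisfies (\ref{record}) for some $n$. We may assume that $c<1$, and discard the countably many $\phi$ for which some $\epsilon_n$ vanishes.

Let $q$ be the denominator of a continued fraction convergent of $\theta/\pi$. Then $\langle k\theta\rangle\ge1/q$ for $0<k<q$. Let $E_q$ be the set of $\phi$ such that $\epsilon_n<c/(2q)$ for some $0\le n<q$. For such $\phi$ and $n$ we have $\epsilon_k>1/(2q)$ for all $k<n$, so (\ref{record}) holds.

Modulo $\pi$, the set $E_q$ consists of intervals of length $c/q$, and every multiple of $\pi/q$ lies within $\pi/q$ of one of their centres. So $E_q$ fills a proportion at least $c/(8\pi)$ of every interval of length $8\pi/q$. The complement of $\bigcup_qE_q$ therefore has no density point, and is a null set.
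\end{proof}

\section{The parameter map}\label{devilsection}

We conclude by showing that the devil's staircase of \cite{jp,ms} persists throughout the range of Theorem \ref{maintheorem}, except that one step disappears when equality holds in (\ref{typeII}). We use the notation of \S\ref{necsection}.

\begin{theorem}\label{deviltheorem}
Let $\A$ be of type I or II. The parameter map $\p_\A$ is continuous and non-decreasing, and each irrational in $(0,1)$ has exactly one preimage. For each Christoffel word $W$, the preimage of $\alpha_W$ is an interval $[t_W^-,t_W^+]$ with
$$
\frac{t_W^+}{t_W^-}=\left|1-\frac{\Delta}{z_W^2-4}\right|^{-|W|}.
$$
This interval has positive length, unless $W=01$ and equality holds in (\ref{typeII}), in which case it is a single point.
\end{theorem}
\begin{proof}
Continuity and monotonicity follow from Lemma \ref{contlemma}. By (\ref{tilt}), for $0<\alpha<1$ we have $\p_\A(t)=\alpha$ if and only if $-\log t\in[\beta_+'(\alpha),\beta_-'(\alpha)]$. So the formula for $t_W^+/t_W^-$ is (\ref{corner}).

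Here $\Delta>0$, and $0<\eta_{01}\le2$ by (\ref{eta}). If $|W|>2$ then $|z_W|>|z|$ by (\ref{superadd}), so $0<\eta_W<2$ and the interval has positive length. Finally, $\eta_{01}=2$ means equality in (\ref{quadratic}), i.e.~$2z=-xy\pm\sqrt{(x^2+4)(y^2+4)}$. With the plus sign we get $0<2z\le xy$, which is excluded for both types. The minus sign gives equality in (\ref{typeII}).

Now let $\alpha$ be irrational, and let $(U,V)$ be a Christoffel pair with $|U|,|V|\ge2$ and $\alpha_U<\alpha<\alpha_V$. By (\ref{offdiag}), the number $e=\tr\Pi_UA(V)$ satisfies $e(z_V-e)=1-\eta_U$, that is, $(e-\zeta_V)(e-\zeta_V^{-1})=\eta_U$. Hence $|e|\le|\zeta_V|(1+\sqrt{\eta_U})$. The same holds with $U$ and $V$ exchanged, so (\ref{right}) and (\ref{left}) give
$$
0\le\beta_-'(\alpha)-\beta_+'(\alpha)\le\beta_+'(\alpha_U)-\beta_-'(\alpha_V)\le|U|\sqrt{\eta_U}+|V|\sqrt{\eta_V}\,.
$$
Let $\alpha_U,\alpha_V\to\alpha$. Since $\beta(\alpha)>0$, the traces $z_U$ and $z_V$ grow exponentially in $|U|$ and $|V|$ respectively, so the right-hand side tends to zero. Thus $\beta$ is differentiable at $\alpha$, and $\p_\A^{-1}(\alpha)$ is a single point.
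\end{proof}

\end{document}
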